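\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Le}{\mathsf{L}}
\newcommand{\Ri}{\mathsf{R}}
\newcommand{\toD}{\overset{D}{\rightarrow}}

\title{Bridges, Loops and Redexes in Trivalent Maps and\\ Linear Lambda Terms: Beyond the Poisson Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodini, Singh and Zeilberger proved that the numbers of bridges and of loops in a random rooted trivalent map converge to $Poisson(1)$. These parameters count the closed subterms and the identity subterms of a closed linear $\lambda$-term with $n$ applications. We determine the probability of every possible value of each, up to a factor $1+o(1)$ that is uniform over the whole range. For bridges, the total variation distance to the limit is $1/(en)+O(n^{-2})$, the Poisson formula breaks down at order $n^{1/3}$, and a first-order phase transition occurs at distance $2.3600\ldots n^{2/3}$ from the maximum. We also prove Gaussian laws for the number of $\beta$-redexes and for the number of steps to normal form. The mean of the latter is asymptotic to $\frac18\bigl(1-\log(1+\sqrt2)/\sqrt2\bigr)=1/21.23\ldots$ times the size, and not to the conjectured $1/21$.
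\end{abstract}

\tableofcontents

\section{Introduction}

A limit law describes the values that a parameter usually takes and says little about the others. In this paper we estimate the probability of every value of the two Poisson parameters of trivalent maps and linear $\lambda$-terms. We also find the laws of two parameters that measure how much computation a term contains.

\subsection{Motivation and main results}

Closed linear $\lambda$-terms with $n$ applications have size $3n+2$. They are in bijection with rooted trivalent maps of arbitrary genus \cite{BGJ,Z}, in such a way that closed proper subterms become internal bridges and identity subterms become loops. Bodini, Singh and Zeilberger \cite{BSZ} showed that both parameters converge in law to $Poisson(1)$. Their moment method gives no rate, and it estimates the probability of $k$ bridges only for fixed $k$, whereas $k$ ranges up to $2n$. They also proposed the number of $\beta$-redexes as a next parameter, because it bounds the distance to normal form from below. Table~\ref{tab} lists what we prove.

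\begin{table}[h]
\centering\footnotesize
\begin{tabular}{@{}llll@{}}
\toprule
On maps & On $\lambda$-terms & Previously & This paper\\ \midrule
Loops & Identity subterms & $Poisson(1)$ limit & All point probabilities (Theorem~\ref{thm:loops})\\
Bridges & Closed proper subterms & $Poisson(1)$ limit & All point probabilities (Theorem~\ref{thm:main})\\
 & & & Sharp rate (Theorem~\ref{thm:tv})\\
 & $\beta$-redexes & Mean and variance & $\mathcal N(n/8,\,29n/320)$ (Theorem~\ref{thm:beta})\\
 & Steps to normal form & Mean $\ge(\frac{11}{80}+o(1))n$ & $\mathcal N(\theta n,\,\tau^2n)$ (Theorem~\ref{thm:beta})\\ \bottomrule
\end{tabular}
\caption{Results for terms with $n$ applications. Here $\theta=\frac38\bigl(1-\log(1+\sqrt2)/\sqrt2\bigr)=0.14129\ldots$ and $\tau>0$.}\label{tab}
\end{table}

Our main result, Theorem~\ref{thm:main}, is an asymptotic formula for the number of maps with $k$ bridges, uniform in $0\le k\le 2n$. Writing $X_n$ for the number of bridges, it begins with
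\[
\PP(X_n=k)\sim\frac{e^{-1}}{k!}\exp\Bigl(\frac{k^3}{6n}\Bigr)\qquad(k\le n^{3/8}).
\]
For larger $k$ the count is given by one saddle point, which describes a giant bridgeless component with trees attached. This lasts until $k=2n-\delta_cn^{2/3}$, where $\delta_c=2.3600\ldots$. There the giant component, still of order $n^{2/3}$, disappears at once and a second formula takes over. The theorem covers the transition window as well.

The proof has two parts. A decomposition into bridgeless pieces turns the count into a single sum of positive terms. A schema for large powers of a divergent series then estimates each term.

The results on $\beta$-reduction rest on a different observation. All but $O(\log n)$ abstractions of a random term lie on one path, and along that path reduction amounts to matching parentheses.

\subsection{Related work}

The asymptotic number of closed linear terms is due to Bodini, Gardy and Jacquot \cite{BGJ}. The number of bridgeless ones is found in \cite{BSZ}. Borinsky \cite{Bor} gives expansions to all orders for connected and for bridgeless cubic diagrams, using the classical description of a graph as a tree of bridgeless pieces. Our specification is a rooted form of that description. Condensation under factorially growing weights was studied by Janson, Jonsson and Stef\'ansson \cite{JJS}. We need it in a range where condensed and uncondensed configurations compete. We know of no earlier estimate for an unbounded number of bridges in this model.

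Bodini, Gittenberger, Singh, Wallner and Zeilberger \cite{talks} have announced the first two moments of the number of redexes, and the lower bound of $11/240$ times the size for the mean number of steps to normal form. Zeilberger conjectured that the true constant is $1/21$. We know this work only through talks, and we claim no novelty for those two moments. Our constant is
\[
\frac\theta3=\frac1{24}+\frac1{240}+\frac1{1120}+\frac1{4032}+\cdots,
\]
whose first two terms add up to their bound.

The grafting decomposition that we use appears in Bodini's study of depths \cite{Bod1}, and the corresponding recurrence goes back to \cite{BGJ}. Terms whose abstractions all lie on one path appear in his enumeration of normal forms \cite{Bod2}. Our treatment of factor counts follows the usual martingale method for P\'olya urns; see \cite{Jan} for that theory.

\section{Definitions and basic tools}

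\subsection{Terms and maps}

We view a term as its syntax tree, whose nodes are variables, applications and abstractions. Nodes are identified with occurrences of subterms, and the size is the number of nodes. A term is \emph{linear} if every variable, free or bound, is used exactly once. Terms are taken up to renaming of all variables, including the free ones. A linear term with $n$ applications and $k$ free variables has $n+1-k$ abstractions and size $3n+2-k$.

Let $\TT_n$ be the set of closed linear terms with $n$ applications, and let $t_n=|\TT_n|$. Let $t_{n,k}$ count those with $k$ closed proper subterms, so that $b_n=t_{n,0}$ counts the \emph{bridgeless} terms. Random terms are uniform in $\TT_n$. We argue on terms throughout; the bijection of \cite{BGJ,Z} carries the statements over to maps.

A \emph{redex} is a subterm $(\lambda x.s)\,u$, and a $\beta$-step replaces it by $s[u/x]$. In a linear term a step removes one application, one abstraction and one variable. Normal forms are unique, so all reductions to normal form have the same length.

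\subsection{Enumerative and probabilistic tools}

We write $x!=\Gamma(x+1)$, $(x)_r=x(x-1)\cdots(x-r+1)$, and $\Cat_n$ for the Catalan numbers. The letters $c,C$ denote positive constants that may change from line to line. A random variable is $O_P(a_n)$ if its quotient by $a_n$ is tight.

We use the following facts from \cite[Theorem 3.3]{BGJ} and \cite[Section 3]{BSZ}:
\begin{equation}\label{eq:known}
t_n\sim\frac3\pi\,6^nn!,\qquad b_n\sim\kappa\,6^nn!\ \text{ with }\kappa=\frac3{e\pi},\qquad b_n=(3n-1)\sum_{i+j=n-1}b_ib_j .
\end{equation}
The recurrence is the coefficient form of the equation $b=z+2z^3bb'$ of \cite{BSZ}. The series $B(y)=\sum b_ny^n$ begins $1+2y+20y^2+352y^3+\cdots$.

\begin{lemma}\label{lem:ratio}
We have $b_n/b_{n-1}=6n\,(1+O(n^{-2}))$.
\end{lemma}
\begin{proof}
In the recurrence, the terms with $i,j\ge2$ sum to $O(b_{n-1}/n^2)$. Hence
\[
b_n/b_{n-1}=(6n-2)\bigl(1+2b_{n-2}/b_{n-1}+O(n^{-2})\bigr).
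\]
This first gives $b_n/b_{n-1}=6n+O(1)$. Substituting back gives the claim.
\end{proof}

\begin{lemma}[Grafting; see \cite{Bod1}]\label{lem:graft}
Let $o_{n,k}$ count linear terms with $n$ applications and $k$ free variables. Then $o_{n,n+1}=\Cat_n$, and
\begin{equation}\label{eq:open}
o_{n,k}=t_{n-k}\,4^k\binom{(3n-k)/2}{k}\qquad(0\le k\le n).
\end{equation}
For $n\ge1$, each abstraction in $\TT_n$ arises exactly once by taking a term of $\TT_{n-1}$, replacing one node $u$ by $(u\,x)$ or $(x\,u)$, and putting $\lambda x$ on top.
\end{lemma}
\begin{proof}
Terms without abstractions are binary trees. If $n\ge1$, linearity forces the parent of a free variable to be an application. Removing a marked free variable and its parent leaves a term with a marked node and a choice of side, and this is reversible. Thus $k\,o_{n,k}=2(3n-k)\,o_{n-1,k-1}$. Iterating gives \eqref{eq:open}, and the case $k=1$ gives the last assertion.
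\end{proof}

We also need two standard results.
\begin{itemize}
\item \emph{Martingale central limit theorem} \cite[Corollary 3.1]{HH}. If the entries in row $n$ of a martingale difference array are bounded by $\varepsilon_n\to0$, and their conditional variances have a sum tending in probability to a constant $v$, then the row sums converge in law to $\mathcal N(0,v)$.
\item \emph{Efron--Stein inequality} \cite[Theorem 3.1]{BLM}. If $F$ is a square-integrable function of independent variables and $F^{(m)}$ is obtained by resampling the $m$th, then $\operatorname{Var}F\le\frac12\sum_m\EE(F-F^{(m)})^2$.
\end{itemize}

\section{Lagrange inversion and the full range of the Poisson laws}

We first derive an exact formula for $t_{n,k}$, and then estimate the powers of $B$ that occur in it. Loops need neither step and serve as a warm-up before we turn to bridges. To prove that an estimate is uniform in $k$, we prove it along an arbitrary sequence $k=k(n)$, passing to subsequences when convenient.

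\subsection{Decomposition into bridgeless cores}

\begin{lemma}\label{lem:spec}
The series $T=\sum t_{n,k}x^nv^k$ satisfies
\begin{equation}\label{eq:spec}
T=xv^2T^2+\sum_{r\ge0}b_rx^r(1-2xvT)^{-(3r+1)} .
\end{equation}
\end{lemma}
\begin{proof}
The first summand counts applications. Let $t$ be a closed abstraction and $s$ a maximal closed proper subterm of $t$. The body of an abstraction is never closed, so the parent of $s$ is an application. By maximality, the other child of that application is not closed.

Replace every such application by its other child. This changes the set of free variables of no remaining node, so the result is a bridgeless term, which we call the \emph{core} of $t$. Conversely, a core with $r$ applications has $3r+1$ proper subterms. We recover $t$ by inserting above each of them a sequence of applications, each carrying a closed term on its left or its right.
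\end{proof}

The \emph{cores} of a term are those of all its closed abstraction subterms. In the map they correspond to the $2$-edge-connected components that contain a cycle. Put $b_m^{(j)}=[y^m]B(y)^j$. For the rest of the section we use the notation
\begin{equation}\label{eq:not}
d=2n-k,\qquad a=m+k-n,\qquad \ell=d-2m,\qquad j=n+1-m .
\end{equation}
Note that $2a+\ell=k$ and $a+\ell=n-m=j-1$.

\begin{proposition}\label{prop:exact}
For $0\le k\le2n$,
\begin{equation}\label{eq:exact}
t_{n,k}=\sum_{\max(0,n-k)\le m\le d/2}u_m,\qquad u_m=\omega_m\,b_m^{(j)},\qquad \omega_m=\frac{k!\,2^\ell}{a!\,j!}\binom{n+d}{\ell}.
\end{equation}
\end{proposition}
\begin{proof}
Set $W=xvT$ and $y=x(1-2W)^{-3}$. The substitution $x\mapsto y$ is invertible, so we may regard $W$ as a series in $y$ and $v$. Equation \eqref{eq:spec} becomes
\[
W=v\,\psi(W),\qquad \psi(w)=w^2+(1-2w)^2\,yB(y).
\]
Lagrange inversion, first in $x$ and then in $v$, gives
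\begin{align*}
t_{n,k}=[x^{n+1}v^{k+1}]W&=\frac1{n+1}[y^nv^{k+1}]\,(1-2W)^{-3n-3}\,\partial_yW\\
&=[y^{n+1}v^{k+1}]\frac{(1-2W)^{-3n-2}}{6n+4}
=\frac1{k+1}[y^{n+1}w^k]\frac{\psi(w)^{k+1}}{(1-2w)^{3n+3}} .
\end{align*}
In $\psi^{k+1}$, choose the summand $w^2$ from $a$ factors and the other summand from $j=k+1-a$ factors. The contribution is
\[
\frac1{k+1}\binom{k+1}a\,b_m^{(j)}\,[w^\ell](1-2w)^{-(n+2m+1)}=u_m.\qedhere
\]
\end{proof}

For $n=2$ the formula gives $20,20,12,6,2$, with sum $t_2=60$. The proof remains valid when the $b_r$ are indeterminates. Hence a monomial $b_{m_1}\cdots b_{m_j}$ of $b_m^{(j)}$ records the numbers of applications in the cores.

\subsection{Large powers of a divergent series}

Let $B_L(y)=\sum_{r\le L}b_ry^r$. For $2\le r\le L$, Stirling's formula gives $b_r(3L)^{2-r}\le Cr^{5/2}(2/e)^r$. Therefore, uniformly in $L\ge1$,
\begin{equation}\label{eq:trunc}
B_L(y)=1+2y+O(y^2)\qquad\text{for }0\le y\le\frac1{3L}.
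\end{equation}

\begin{lemma}[Power schema]\label{lem:power}
The following estimates hold uniformly.
\begin{enumerate}
\item[(a)] If $m\to\infty$ and $1\le j=O(m^{3/2})$, then $b_m^{(j)}\sim j\,b_m\exp\bigl(\frac j{3m}+\frac{j^2}{18m^3}\bigr)$.
\item[(b)] If $1\le j\le m$, then $b_m^{(j)}=j\,b_m\bigl(1+\frac{j-1}{3m}+O(j^2/m^2)\bigr)$.
\item[(c)] If $m^2=o(j)$, then $b_m^{(j)}\sim 2^m\binom jm\sim(2j)^m/m!$.
\end{enumerate}
\end{lemma}
\begin{proof}
We view $b_m^{(j)}$ as a sum over compositions of $m$ into $j$ nonnegative parts.

(a) Put $P=B_{m/2}$ and $y_0=1/(6m)$. By \eqref{eq:trunc}, $P(4y_0)^j=e^{O(\sqrt m)}$. The compositions with all parts at most $m/2$ therefore contribute at most $(4y_0)^{-m}e^{O(\sqrt m)}$. Since $b_m\ge c(6m/e)^m$ and $e<4$, this is exponentially smaller than $b_m$.

Every other composition has exactly one part $m-i>m/2$. These compositions contribute
\begin{equation}\label{eq:big}
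j\sum_{i<m/2}b_{m-i}\,[y^i]P(y)^{j-1}=j\,b_m\,P(y_0)^{j-1}\,\EE\,\varphi(\xi).
\end{equation}
Here $\xi$ has probability generating function $(P(y_0z)/P(y_0))^{j-1}$, and $\varphi(i)=b_{m-i}/(b_my_0^i)$ for $i<m/2$, with $\varphi(i)=0$ otherwise.

By \eqref{eq:trunc}, $P(y_0)^{j-1}\sim e^{j/(3m)}$. The variable $\xi$ has mean $j/(3m)+o(1)$ and variance $O(\sqrt m)$, and $\PP(\xi\ge i)\le4^{-i}e^{C\sqrt m}$. By \eqref{eq:known}, $\varphi(i)$ is of order $m^i/(m)_i$ for $i<m/2$. Hence $\varphi(i)\le Ce^{i/2}$ for all $i$, and $\varphi(i)\sim e^{i^2/(2m)}$ for $i=O(\sqrt m)$.

For a large constant $K$, the values $\xi>K\sqrt m$ thus contribute $o(1)$ to $\EE\,\varphi(\xi)$. Bounded convergence on the remaining values gives $\EE\,\varphi(\xi)\sim\exp(j^2/(18m^3))$.

(b) Evaluate the terms $i=0,1$ of \eqref{eq:big} by Lemma~\ref{lem:ratio}. Since $\varphi(i)\le C2^i$, the other terms total at most
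\[
Cjb_m\bigl(P(2y_0)^{j-1}-1-4(j-1)y_0\bigr)=O(j^3b_m/m^2).
\]

(c) The compositions with parts $0$ and $1$ contribute $2^m\binom jm$. For the upper bound, let $m\ge1$ and $Q=B_m-1-2y$. Coefficientwise, $B_m\le e^{2y+Q}$. As $(m)_r\le m^r$, we get
\[
b_m^{(j)}\le\frac{(2j)^m}{m!}\exp\bigl(jQ(m/2j)\bigr)=\frac{(2j)^m}{m!}\,e^{O(m^2/j)}.\qedhere
\]
\end{proof}

\subsection{Identity subterms and loops}

\begin{theorem}\label{thm:loops}
Let $l_{n,k}$ count the terms of $\TT_n$ with $k$ identity subterms, or equivalently the maps with $k$ loops. Then $l_{n,n+1}=\Cat_n$, and uniformly in $0\le k\le n$,
\[
l_{n,k}\sim t_{n-k}\,4^k\binom{(3n-k)/2}{k}\exp\left(-\sqrt{\frac{3(n-k)}{3n-k}}\right).
\]
\end{theorem}
\begin{proof}
Replacing marked identity subterms by free variables shows that $\sum_k\binom kr l_{n,k}=o_{n,r}$. The case $r=n+1$ is the first claim. Put $q_r=(r+1)o_{n,r+1}/o_{n,r}$ for $r\le n$, and $q_r=0$ for $r>n$. Inclusion--exclusion gives
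\[
l_{n,k}=o_{n,k}\sum_{i\ge0}\frac{(-1)^i}{i!}\,q_k\cdots q_{k+i-1}.
\]
By \eqref{eq:open}, $q_n=O(n^{-1/2})$, and for $m=n-r\ge1$,
\[
q_r=\frac{4t_{m-1}}{t_m}\cdot\frac{\Gamma(\frac{3m}2+1)}{\Gamma(\frac{3m}2-\frac12)}\cdot\frac{\Gamma(\frac{3m}2+r+\frac12)}{\Gamma(\frac{3m}2+r+1)} .
\]
This is asymptotic to $\sqrt{3m/(3m+2r)}$ when $m\to\infty$, and it is $O(n^{-1/2})$ when $m$ is bounded. So the $q_r$ are uniformly bounded. If $k/n\to\alpha$, then $q_{k+i}\to\sqrt{3(1-\alpha)/(3-\alpha)}$ for each fixed $i$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Closed proper subterms and internal bridges}

Two quantities appear in the answer. The first accounts for terms all of whose cores are small:
\[
S_{n,k}=\Cat_n\,\frac{n^d}{d!}\exp\Bigl(\frac{3d^2}{4n}-\frac{7d^3}{24n^2}\Bigr).
\]
The second accounts for terms with a giant core. Suppose that $k\ge1$, $d\ge2.2\,n^{2/3}$ and $n$ is large. On the interval $J=(\max(d/5,n-k),\,d/2)$ define
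\[
h(x)=\frac{\kappa\,k!\,(n+d)!\;2^{d-2x}\,6^x\,x!}{(x+k-n)!\,(n-x)!\,(d-2x)!\,(n+2x)!},\qquad
R(x)=\frac{3x(n-x)(d-2x)^2}{2(x+k-n)(n+2x)^2}.
\]
The function $R$ decreases to $0$ on $J$, because $(\log R)'<1/x-4/(d-2x)<0$. It has a pole at $n-k$ if that is the left endpoint. It is also at least $3x(d-2x)^2/(2(n+2x)^2)$, which exceeds $1$ for $d/5\le x\le0.21d$. Hence $R(\mu)=1$ has a unique solution $\mu\in J$, and $\mu>0.21d$. Set
\begin{gather*}
\frac1{\sigma^2}=\frac1{\mu+k-n}+\frac1{n-\mu}+\frac4{d-2\mu}-\frac1\mu,\\
G_{n,k}=\sqrt{2\pi}\,\sigma\,h(\mu)\exp\Bigl(\frac{n-\mu}{3\mu}+\frac{n^2}{18\mu^3}+\frac{\sigma^2n^2}{18\mu^4}\Bigr).
\end{gather*}

\begin{theorem}\label{thm:main}
As $n\to\infty$, uniformly in $0\le k\le2n$ and with $d=2n-k$,
\[
t_{n,k}\sim
\begin{cases}
\dfrac{\kappa\,6^nn!}{k!}\exp\Bigl(\dfrac{k^3}{6n}\Bigr)&\text{if }k\le n^{3/8},\\[2mm]
G_{n,k}&\text{if }k>n^{3/8}\text{ and }d>3n^{2/3},\\[1mm]
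G_{n,k}+S_{n,k}&\text{if }2.2\,n^{2/3}<d\le3n^{2/3},\\[1mm]
S_{n,k}&\text{if }d\le2.2\,n^{2/3}.
\end{cases}
\]
Dividing by $\frac3\pi6^nn!$ gives $\PP(X_n=k)$ to the same precision.
\end{theorem}

The cut-offs $n^{3/8}$, $2.2$ and $3$ are chosen for convenience, and the formulas agree on both sides of each. The true transition is located in Corollary~\ref{cor:phase}.

\begin{proof}
We estimate the sum \eqref{eq:exact}. Consecutive weights satisfy
\begin{equation}\label{eq:rho}
\frac{\omega_{m+1}}{\omega_m}=\frac j{a+1}\cdot\frac{\ell(\ell-1)}{4(n+2m+1)(n+2m+2)},\qquad\text{where }j\ge a+1 .
\end{equation}
For each fixed $\varepsilon>0$, Lemma~\ref{lem:power}(a) gives, uniformly in $m\ge\varepsilon n^{2/3}$,
\begin{equation}\label{eq:heavy}
u_m\sim h(m)\,e^{\eta(m)},\qquad \eta(x)=\frac{n-x}{3x}+\frac{n^2}{18x^3}.
\end{equation}
Here $h$ is given by the same formula outside $J$.

\medskip\noindent\emph{Step 1: $k\le n^{3/8}$.} We may assume $k\ge1$. Lemmas~\ref{lem:ratio} and \ref{lem:power}(b) give
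\begin{equation}\label{eq:small}
u_m=\frac{b_n}{k!}\cdot\frac{(k)_a(k)_{2a}}{a!\,(6n)^a}\,\bigl(1+O(k^2/n)\bigr).
\end{equation}
Let $Z$ be Poisson with mean $\nu=k^3/(6n)$. Summing over $a$,
\[
t_{n,k}\sim\frac{b_n}{k!}\,e^\nu\,\EE\,\frac{(k)_Z(k)_{2Z}}{k^{3Z}} .
\]
The last fraction lies between $1-3Z^2/k$ and $1$, and $\EE Z^2/k=(\nu^2+\nu)/k\to0$. This proves the first case.

\medskip\noindent\emph{Step 2: if $k>n^{3/8}$ and $d\ge2.2\,n^{2/3}$, then $\sum_{m\ge d/5}u_m\sim G_{n,k}$.}
In this step $a$ and $\ell$ denote their values at $m=\mu$. Since $k/2\le n-\mu\le k$, the equation $R(\mu)=1$ gives
\[
\ell^2/a\asymp n^2/(\mu k).
\]
In particular $\ell=O(n/\sqrt\mu)=o(n)$.

Both $a$ and $\ell$ tend to infinity. Indeed, one of them is at least $k/3$. If $a\ge k/3$, then $\ell^2\ge cn$. If $\ell\ge k/3$, then $a\ge ck^3\mu/n^2$, and this tends to infinity because either $k>n/2$ or $\mu\ge n/2$.

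As $\ell\le3\mu$ and $n-\mu\ge a$, we have $\sigma^2\asymp\min(a,\ell)$. Thus $\sigma\to\infty$, while $\sigma$ is negligible compared with each of $a$, $\ell$ and $\mu-d/5$.

Let $F=\log h$. The estimates $(\log z!)'=\log z+O(1/z)$ and $1/(z+1)<(\log z!)''<1/z$ give
\[
F'(\mu)=\log R(\mu)+O(\sigma^{-2})=o(1/\sigma),\qquad F''(x)\sim-\sigma^{-2}\quad\text{for }x=\mu+O(\sigma).
\]
In the second estimate we dropped the term $4/(n+2\mu)$, which is $o(1/\ell)$. On all of $J$ we have $F''(x)\le1/x-4/(3x+1)$ and $\eta''(x)=o(1/x)$. Hence $F+\eta$ is concave on $\overline J$.

Put $\zeta=\sigma n/(3\mu^2)$. It is bounded, since $\sigma=O(n^{1/3})$ and $\mu\ge cn^{2/3}$. Also $\sigma\eta'(\mu)=-\zeta+o(1)$. Therefore, locally uniformly in $z$,
\[
(F+\eta)(\mu+\sigma z)=(F+\eta)(\mu)-\zeta z-z^2/2+o(1).
\]
By concavity the tails decay exponentially in $|z|$, uniformly in $n$. Summing \eqref{eq:heavy} gives $\sqrt{2\pi}\,\sigma h(\mu)e^{\eta(\mu)+\zeta^2/2}$, which is $G_{n,k}$.

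\medskip\noindent\emph{Step 3: if $k>n^{3/8}$ and $d/n^{2/3}\to\infty$, the terms $m<d/5$ are negligible.}
For these $m$, \eqref{eq:rho} gives $\omega_{m+1}/\omega_m\ge cd^2/n^2$. Let $M=\lceil n^{2/3}\rceil$. If $M\le m<d/5$, then \eqref{eq:heavy} gives $u_{m+1}/u_m\ge cMd^2/n^2\to\infty$. These terms therefore sum to $o(u_{\lceil d/5\rceil})$.

If $m<M$, then $b_m^{(j)}\le(3M)^me^{O(n/M)}$ by \eqref{eq:trunc}, while $b_{m+M}^{(j-M)}\ge b_{m+M}\ge c(6M/e)^{m+M}$. Hence
\[
u_{m+M}/u_m\ge(cMd^2/n^2)^M\to\infty ,
\]
so these terms are negligible too. With Step 2, this gives $t_{n,k}\sim G_{n,k}$.

\medskip
From now on we assume that $d/n^{2/3}\to\delta<\infty$.

\medskip\noindent\emph{Step 4: for every sufficiently small $\varepsilon>0$, $\sum_{m\le\varepsilon n^{2/3}}u_m\sim S_{n,k}$.}
All the ratios \eqref{eq:rho} are at most some $y_0=Cn^{-2/3}$. Take $\varepsilon$ so small that $L=\varepsilon n^{2/3}\le1/(6y_0)$. By \eqref{eq:trunc}, for a large constant $K$,
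\[
\sum_{Kn^{1/3}<m\le L}u_m\le\omega_0\,2^{-Kn^{1/3}}B_L(2y_0)^{n+1}=o(\omega_0).
\]
For $m\le Kn^{1/3}$, Lemma~\ref{lem:power}(c) and \eqref{eq:rho} give
\[
u_m\sim\omega_0\,\frac{e^{md/n}\,(d)_{2m}}{(2n)^m\,m!}.
\]
Let $Z$ be Poisson with mean $\nu=d^2/(2n)$. These terms sum to
\[
(1+o(1))\,\omega_0\,e^\nu\;\EE\Bigl[e^{Zd/n}\,\frac{(d)_{2Z}}{d^{2Z}}\,;\,Z\le Kn^{1/3}\Bigr].
\]
The integrand is bounded, and we claim that it tends to $1$ in probability. This is trivial if $d=0$. Otherwise, if $\delta=0$, both $Zd/n$ and $Z^2/d$ tend to $0$ in mean. If $\delta>0$, then $Z/\nu\to1$, and the logarithm of the integrand is $Zd/n-2Z^2/d+o(1)\to\delta^3/2-\delta^3/2=0$.

Finally,
\[
\omega_0=\Cat_n\,\frac{2^d}{d!}\cdot\frac{(2n-d)!}{(2n)!}\cdot\frac{(n+d)!}{(n-d)!}
\sim\Cat_n\,\frac{n^d}{d!}\exp\Bigl(\frac{d^2}{4n}+\frac{d^3}{24n^2}-\frac{d^3}{3n^2}\Bigr).
\]
Thus $\omega_0e^\nu\sim S_{n,k}$.

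\medskip\noindent\emph{Step 5: comparison of the two contributions.}
Let $m=sn^{2/3}$ with $s\ge\varepsilon$. By \eqref{eq:rho} and Lemma~\ref{lem:power}(a),
\[
u_m/\omega_0=e^{O(n^{1/3})}\,b_m\,(d)_{2m}\,(4n^2)^{-m}.
\]
Stirling's formula then gives $\log(u_m/S_{n,k})=n^{2/3}(\Phi(s)+o(1))$ uniformly, where
\[
\Phi(s)=s\log\frac{3s}2-3s+\delta\log\delta-(\delta-2s)\log(\delta-2s),\qquad \Phi'(s)=\log\frac{3s(\delta-2s)^2}2 .
\]
We have $\Phi(0)=0$, and $\Phi$ starts by decreasing, so we may assume $\Phi(\varepsilon)<0$. If $\delta^3\le9$, then $\Phi$ decreases throughout $[0,\delta/2]$.

If $\delta^3>9$, then $\Phi$ decreases, increases and decreases again. Its interior local maximum is at the root $s_\delta\in(\delta/6,\delta/2)$ of $3s(\delta-2s)^2=2$. With $r=1-2s_\delta/\delta\in(0,\frac23)$,
\begin{equation}\label{eq:crit}
\delta^3=\frac4{3r^2(1-r)},\qquad \Phi(s_\delta)=\delta\Bigl(\log\frac1r-\frac32(1-r)\Bigr).
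\end{equation}
Both $\delta$ and the bracket decrease with $r$. The bracket vanishes at $r_c=0.41718\ldots$, which corresponds to $\delta_c=2.3600\ldots$. So $\Phi(s_\delta)$ has the sign of $\delta-\delta_c$.

If $\delta\le2.2$, then $\Phi<0$ on $[\varepsilon,\delta/2]$, and Step 4 gives $t_{n,k}\sim S_{n,k}$.

If $d>2.2\,n^{2/3}$, then $s_\delta>\delta/5$, and Step 2 shows that $\log(G_{n,k}/S_{n,k})=n^{2/3}(\Phi(s_\delta)+o(1))$. On $[\varepsilon,\delta/5]$ we have $\Phi\le\max(\Phi(\varepsilon),\Phi(\delta/5))$, with $\Phi(\varepsilon)<0$ and $\Phi(\delta/5)<\Phi(s_\delta)$. The corresponding terms thus sum to $o(G_{n,k}+S_{n,k})$, and $t_{n,k}\sim G_{n,k}+S_{n,k}$. When $\delta\ge3$, the second summand is negligible.
\end{proof}

\begin{corollary}[First-order transition]\label{cor:phase}
Condition a random term of $\TT_n$ on having $2n-\lfloor\delta n^{2/3}\rfloor$ closed proper subterms. With probability tending to $1$:
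\begin{itemize}
\item if $\delta<\delta_c$, every core has at most one application;
\item if $\delta>\delta_c$, the largest core has $(s_\delta+o(1))\,n^{2/3}$ applications, where $s_\delta>s_{\delta_c}=0.6877\ldots$.
\end{itemize}
\end{corollary}
\begin{proof}
If $\delta<\delta_c$, Steps 4 and 5 concentrate the sum on $m=O(n^{1/3})$. By Lemma~\ref{lem:power}(c), compositions with parts $0$ and $1$ then dominate. If $\delta>\delta_c$, the sum is concentrated on $m\sim s_\delta n^{2/3}$. The proof of Lemma~\ref{lem:power}(a) shows that one part is then $m-O(\sqrt m)$.
\end{proof}

The exact formula also gives the rate of convergence to the Poisson law.

\begin{theorem}\label{thm:tv}
Uniformly in $k\le\log n$,
\[
\PP(X_n=k)=\frac{e^{-1}}{k!}\Bigl(1+\frac{k^2(k-1)-3}{6n}+O\Bigl(\frac{(k+1)^6}{n^2}\Bigr)\Bigr).
\]
Moreover $d_{TV}(X_n,Poisson(1))=\dfrac1{en}+O(n^{-2})$.
\end{theorem}
\begin{proof}
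From $\sum_ii!\,(m-i)!\le3\,m!$ we get $b_m^{(j)}\le C^j6^mm!$ by induction on $j$. Since $n-m=a+\ell$ and $(n)_r\ge(n/e)^r$, it follows that
\[
u_m/t_n\le C^{k+1}/(n^a\,\ell!)\le C^{k+1}/(a!\,\ell!).
\]
As $\max(a,\ell)\ge k/3$, we obtain $\PP(X_n>\log n)=O(n^{-2})$.

Now let $k\le\log n$. By Lemmas~\ref{lem:ratio} and \ref{lem:power}(b), the term $a=0$ equals $b_n/k!$ times
\[
1-\frac{k^2+\binom k2}{3n}+\frac{\binom k2}{n}+\frac k{3n}+O\Bigl(\frac{(k+1)^4}{n^2}\Bigr).
\]
The three terms of order $1/n$ cancel. Using \eqref{eq:small} for $a\ge1$, we find
\[
t_{n,k}=\frac{b_n}{k!}\Bigl(1+\frac{k^2(k-1)}{6n}+O\Bigl(\frac{(k+1)^6}{n^2}\Bigr)\Bigr).
\]
Summing over $k$ gives $t_n=eb_n(1+\frac1{2n}+O(n^{-2}))$, and the first claim follows. The correction of order $1/n$ is negative only for $k=0$ and $k=1$, where it equals $-1/(2en)$. This gives the second claim.
\end{proof}

\section{A growth process and Gaussian laws for $\beta$-reduction}

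Let $Y_n$ be the number of redexes of a random term of $\TT_n$, and let $N_n$ be its number of steps to normal form. We first reduce both parameters to statistics of a random word. We then prove a central limit theorem for the factors of that word.

\subsection{The spine of a term}

By Lemma~\ref{lem:graft}, a uniform term of $\TT_p$ with $p\ge1$ arises in one of two ways.
\begin{itemize}
\item A \emph{graft}. Take a uniform term of $\TT_{p-1}$ and a uniform node $u$. Replace $u$ by $(u\,x)$ or $(x\,u)$ according to a fair coin, and put $\lambda x$ on top.
\item A \emph{join}. Take a uniform term of $\TT_q$ and form its application with an independent uniform term of $\TT_i$, the side being chosen by a fair coin. Here $i+q=p-1$ and $i\le q$. A given $i$ has probability at most $2t_it_q/t_p$.
\end{itemize}
We first draw the \emph{schedule} of grafts and joins, from $p=n$ down to $0$. We then build the term upwards from $\lambda x.x$. \emph{Time $m$} is the passage from index $m$ to index $m+1$. A join from $q$ to $p$ makes the times $q,\dots,p-1$ \emph{bad}.

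The \emph{spine} is the path from the root to the variable of the initial term $\lambda x.x$. Reading its internal nodes downwards gives the \emph{spine word} $w$. An abstraction is read as $\lambda$. An application is read as $\Le$ if the path enters the function, and as $\Ri$ if it enters the argument.

\begin{lemma}\label{lem:bad}
The number $K$ of bad times equals the number of abstractions off the spine, and $\EE K=O(\log n)$. With probability $1-O(n^{-1/4})$, no time $m\ge n':=n-\lceil n^{3/4}\rceil$ is bad.
\end{lemma}
\begin{proof}
A join brings $i+1$ bad times and $i+1$ abstractions, all off the spine. By \eqref{eq:known}, the expected number of bad times in a step ending at $p$ is at most
\[
\frac Cp\sum_{i\le(p-1)/2}(i+1)\binom{p-1}i^{-1}=O(1/p),
\]
because the binomial coefficient is at least $2^i$. Sum over $p\le n$ for the first estimate, and over $n'<p\le n$ for the second.
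\end{proof}

Let $M(w)$ be the number of times that a factor $\Le\lambda$ can be deleted successively from $w$. Read $\Le$ as an opening parenthesis and $\lambda$ as a closing one. Then $M(w)$ is the number of occurrences in $w$ of primitive Dyck words, since each matched pair delimits exactly one.

\begin{lemma}\label{lem:reduce}
We have $0\le N_n-M(w)=O_P(n^{1/4}\log^2n)$. Moreover $Y_n$ differs from the number of factors $\Le\lambda$ of $w$ by at most $K$.
\end{lemma}
\begin{proof}
The redexes whose abstraction lies on the spine are exactly the factors $\Le\lambda$. This proves the second claim. Contracting such a redex deletes that factor from the word. If the final variable of the spine is replaced, we regard the substituted term as the new end of the path. So $M(w)$ steps can be made along the spine. After them, each maximal run of letters $\lambda$ either begins at the root or follows an $\Ri$.

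Continue to normal form. We use two properties of a $\beta$-step. It preserves every edge that is not incident to a removed node. It also preserves the relation ``is an ancestor of'' between surviving nodes.

By the first property, a run at the root is never affected. Consider any other run, with first abstraction $f$, which is the argument of an application $\alpha$. Again by the first property, no abstraction of the run is removed before $\alpha$ is. Call the run \emph{disturbed} if $\alpha$ is removed. At that moment the function of $\alpha$ is an abstraction $g$ that is incomparable with $f$. By the second property, $g$ was off the spine in the original term, and $f$ was not an ancestor of $g$. Each $g$ is removed only once, so at most $K$ runs are disturbed.

Suppose that no time $m\ge n'$ is bad. Every abstraction created at such a time is an ancestor of all abstractions off the spine. Hence the disturbed runs consist of abstractions already present at index $n'$.

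Fix $H=\lceil20n^{1/4}\log n\rceil$ consecutive spine abstractions at index $n'$. Each later graft puts an $\Ri$ between two of them with conditional probability at least $(H-1)/(6n+4)$. For large $n$, the probability that no graft does so is at most $n^{-3}$. The first $M(w)$ steps remove no $\Ri$. By a union bound, with probability tending to $1$ every disturbed run has fewer than $H$ abstractions.

Each of the remaining steps removes an abstraction that was off the spine or belongs to a disturbed run. Thus $N_n-M(w)\le K+KH$, and Lemma~\ref{lem:bad} applies.
\end{proof}

Let $M_{>r}$ count the occurrences of primitive Dyck words with more than $r$ letters $\Le$, so that $M=M_{>0}$. The next lemma says that a local change has a small effect, however long the changed factor is.

\begin{lemma}\label{lem:local}
Let $w=w_1fw_2$ and $w'=w_1f'w_2$, where $f$ and $f'$ contain no $\lambda$ except possibly as their last letter. Fix the lengths of these factors and the positions of the letters $\lambda$. Suppose that, within each of $w$ and $w'$, the other letters are independent and uniform in $\{\Le,\Ri\}$. Then
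\[
\EE\bigl(M_{>r}(w)-M_{>r}(w')\bigr)^2\le C(r+1)^32^{-r}.
\]
\end{lemma}
\begin{proof}
The function $M_{>r}$ is additive over the maximal $\Ri$-free factors. Such a factor with $\rho$ letters $\Le$ contributes at most $\rho\,\mathbf 1_{\rho>r}$, and it contributes nothing if it has no $\lambda$. So only the factors that reach an end of $f$ or of $f'$ matter, and there are at most four. For each of them $\PP(\rho\ge i)\le(i+1)2^{-i}$, which gives the bound.
\end{proof}

Consider now the \emph{pure process}, in which every step is a graft. Let $W_m$ be its spine word at index $m$, and put $p_m=3m+2$. Label the nodes at index $m$ by $1,\dots,p_m$. At time $m$ we choose a uniform label $U_m$ and a coin $\epsilon_m\in\{\Le,\Ri\}$, all independently. The new application, variable and abstraction receive the labels $3m+3$, $3m+4$ and $3m+5$. If $U_m$ is on the spine, the letter $\epsilon_m$ is inserted just before it. In every case a $\lambda$ is then prepended.

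Define the \emph{block} of an internal spine node recursively, as the node together with the blocks of the applications grafted on it. A block is a factor that ends at its node and has no $\lambda$ elsewhere.

\begin{lemma}\label{lem:couple}
One can couple $w$ and $W_n$ so that $\EE|M(w)-M(W_n)|=O(\log n)$. The same bound holds for the numbers of factors $\Le\lambda$.
\end{lemma}
\begin{proof}
Use the same $(U_m,\epsilon_m)$ in both processes at all times that are not bad. In a join from $q$ to $p$, give the label $3p+2$ to the new application, and the labels $3q+3,\dots,3p+1$ to the nodes of the smaller term.

Then $w$ is obtained from $W_n$ by at most two operations for each bad time $m$. First delete the block of node $3m+3$, if that node is on the spine. Then delete the block of the abstraction $3m+5$, unless $m$ is the last time of its join; in that case replace this abstraction by the letter of the join.

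Given the schedule and the $U_m$, each operation satisfies the hypotheses of Lemma~\ref{lem:local}. It therefore changes $M$ by $O(1)$ in mean. It also changes the number of factors $\Le\lambda$ by $O(1)$. The result follows from $\EE K=O(\log n)$.
\end{proof}

\subsection{Factors of the spine word}

Let $Z_v(m)$ be the number of occurrences of a word $v$ in $W_m$. For the empty word this is $|W_m|+1$, the number of spine nodes. If $v$ has $i$ letters $\lambda$ and $j$ other letters, put
\[
\gamma_v=3\int_0^1x^{i+1}\Bigl(\frac{1-x}2\Bigr)^jdx=\frac{3\,(i+1)!\,j!}{2^j\,(i+j+2)!}.
\]

\begin{lemma}\label{lem:factors}
For all $h\ge0$ and $n\ge1$,
\begin{equation}\label{eq:mean}
\sum_{|v|=h}\bigl|\EE Z_v(n)-\gamma_vp_n/3\bigr|\le C(h+1)^2n^{1/3}.
\end{equation}
Moreover, any finite family of the variables $(Z_v(n)-\EE Z_v(n))/\sqrt n$ converges jointly to a centred Gaussian vector.
\end{lemma}
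\begin{proof}
Let $|v|=h\ge1$. An occurrence of $v$ is destroyed by an insertion at one of its $h-1$ interior positions. An occurrence is created when a letter $v_q\ne\lambda$ is inserted at the appropriate position of an occurrence of $v\setminus q$, the word $v$ with its $q$th letter removed. One more may be created by the prepended $\lambda$. Define
\[
(AZ)_v=(1-h)Z_v+\frac12\sum_{q:\,v_q\ne\lambda}Z_{v\setminus q}.
\]
Let $\iota_v=1$ if $v=\lambda^h$, including the case $h=0$, and let $\iota_v=0$ otherwise. The above description gives
\begin{equation}\label{eq:rec}
Z(m+1)=(I+A/p_m)\,Z(m)+\iota+e(m)+\xi(m+1),
\end{equation}
and this also holds for the empty word. Here $\xi$ is a martingale difference. The error $e_v(m)$ is the conditional probability that the prepended $\lambda$ starts an occurrence of $v$, minus $\iota_v$; it is $0$ for the empty word.

For $m\ge2h$, the word $W_{m+1}$ begins with $\lambda^h$ unless one of the last $h$ grafts chose one of the top $h$ spine nodes. Hence, for all $m$,
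\begin{equation}\label{eq:err}
\sum_{|v|=h}\EE|e_v(m)|\le Ch^2/p_m .
\end{equation}
The explicit formula for $\gamma$ gives $\gamma=A\gamma/3+\iota$. So $\gamma p_m/3$ solves \eqref{eq:rec} without the terms $e$ and $\xi$.

\emph{The mean.} Let $\Delta_h(m)$ be the left side of \eqref{eq:mean} at index $m$, and put $\Delta_{-1}=0$. If $p_m\ge h-1$, then
\[
\Delta_h(m+1)\le\Bigl(1-\frac{h-1}{p_m}\Bigr)\Delta_h(m)+\frac h{p_m}\Delta_{h-1}(m)+\frac{Ch^2}{p_m}.
\]
We always have $\Delta_h(m)\le2p_m$, because $\sum_{|v|=h}\gamma_v=3/2$. Induction on $m$ now gives
\[
\Delta_h(m)\le C'(h+1)^2\prod_{i<m}(1+1/p_i)
\]
for a large constant $C'$, with the trivial bound used when $p_m\le h+2$. The product is $O(m^{1/3})$, which proves \eqref{eq:mean}.

\emph{The fluctuations.} Keep only the words of length at most some fixed $H$. The matrix $A$ is block triangular with distinct scalar diagonal blocks $1,0,\dots,1-H$, so it is diagonalisable. Therefore $\Pi_{m,n}=\prod_{i=m}^{n-1}(I+A/p_i)$ has norm $O((n/m)^{1/3})$, and it tends to $x^{-A/3}$ when $m/n\to x\in(0,1]$. Solving \eqref{eq:rec},
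\[
Z(n)-\EE Z(n)=\sum_{m=1}^n\Pi_{m,n}\,\xi(m)+\sum_{m=1}^n\Pi_{m,n}\bigl(e(m-1)-\EE e(m-1)\bigr).
\]
By \eqref{eq:err}, the second sum is $O(n^{1/3})$ in $L^1$. The $\xi(m)$ are bounded, so the first sum has terms of size $O(n^{1/3})$ and variance $O(n)$. Since $H$ is arbitrary, we conclude that $Z_v(n)/n\to\gamma_v$ in $L^1$ for every $v$.

Suppose that $W_m$ begins with $\lambda^H$ and that $U_m$ is not a spine node within distance $H$ of an end. This fails with probability $O(1/m)$. Then $Z(m+1)-Z(m)$ is a fixed function of $\epsilon_m$ and the $2H$ letters around $U_m$, and it is a constant if $U_m$ is off the spine. So the conditional covariance of $\xi(m+1)$ is a fixed polynomial in the ratios $Z_v(m)/p_m$ with $|v|=2H$, up to an error that is $O(1/m)$ in $L^1$. It therefore converges in $L^1$ to a constant matrix $\Sigma$. The martingale central limit theorem gives a Gaussian limit with covariance
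\[
\int_0^1x^{-A/3}\,\Sigma\,(x^{-A/3})^{\mathsf T}\,dx.\qedhere
\]
\end{proof}

\subsection{Redexes and the length of normalisation}

\begin{theorem}\label{thm:beta}
There is a constant $\tau>0$ such that
\[
\frac{Y_n-n/8}{\sqrt n}\toD\mathcal N\Bigl(0,\frac{29}{320}\Bigr),\qquad
\frac{N_n-\theta n}{\sqrt n}\toD\mathcal N(0,\tau^2),
\]
where
\[
\theta=\frac34\sum_{r\ge1}\frac{2^{-r}}{4r^2-1}=\frac38\Bigl(1-\frac{\log(1+\sqrt2)}{\sqrt2}\Bigr).
\]
In particular $\EE N_n/(3n+2)\to\theta/3=0.047096\ldots$, which is smaller than $1/21=0.047619\ldots$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:reduce} and \ref{lem:couple}, it suffices to prove the two limit laws for $Z_{\Le\lambda}(n)$ and $M(W_n)$. The statement about $\EE N_n$ then follows from $0\le N_n\le n$.

\emph{Redexes.} We have $\gamma_{\Le\lambda}=1/8$, and $Z_\lambda(m)=m+1$ is deterministic. At time $m$, the count $Z=Z_{\Le\lambda}(m)$ increases by $1$ with probability $(m+1-Z)/(2p_m)$ and decreases by $1$ with probability $Z/(2p_m)$. The conditional variance thus tends to $\frac16-\frac1{64}=\frac{29}{192}$. In \eqref{eq:rec} the centred count is multiplied by $1-1/p_m$. So the limiting variance is $\frac{29}{192}\int_0^1x^{2/3}dx=\frac{29}{320}$.

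\emph{The mean of $M$.} There are $\Cat_{r-1}$ primitive Dyck words with $r$ letters $\Le$. Their constants $\gamma_v$ add up to
\[
\Cat_{r-1}\cdot\frac{3\,(r+1)!\,r!}{2^r(2r+2)!}=\frac34\cdot\frac{2^{-r}}{4r^2-1}.
\]
An occurrence of such a word is determined by its last $\lambda$, and it requires the $r$ preceding application letters to be $\Le$. So the expected number of occurrences is at most $(n+1)2^{-r}$. Use this bound for $r>\log_2n$ and \eqref{eq:mean} for the other $r$. We obtain
\[
\EE M(W_n)=\theta n+O(n^{1/3}\log^3n).
\]
The closed form of $\theta$ is the case $x=1/\sqrt2$ of
\[
\sum_{r\ge1}\frac{x^{2r}}{4r^2-1}=\frac12\Bigl(1-\frac{1-x^2}x\operatorname{artanh}x\Bigr).
\]

\emph{The limit law of $M$.} Resample one pair $(U_m,\epsilon_m)$. The old and new words become equal once the block of node $3m+3$, if present, is deleted from each. Condition on all the chosen labels and apply Lemma~\ref{lem:local} to both deletions. The Efron--Stein inequality gives
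\[
\operatorname{Var}M_{>r}(W_n)\le Cn(r+1)^32^{-r}.
\]
By Lemma~\ref{lem:factors}, the variables $M-M_{>r}$, centred and divided by $\sqrt n$, converge jointly to centred Gaussians. Call their variances $\tau_r^2$. By the last display and Fatou's lemma, $(\tau_r)$ is a Cauchy sequence; let $\tau$ be its limit. The same display lets us interchange the limits in $n$ and $r$. Hence $(M(W_n)-\theta n)/\sqrt n\toD\mathcal N(0,\tau^2)$.

\emph{Positivity of $\tau$.} Call the second letter of an occurrence of $\Ri\Le\lambda\Ri$ or $\Ri\Ri\lambda\Ri$ a \emph{switch}. Flipping a switch does not change the set of switches. Flipping it from $\Ri$ to $\Le$ increases $M$ by exactly $1$. So, given the set of switches and all the other letters, $M$ is a constant plus a sum of independent fair bits, one for each switch. By Lemma~\ref{lem:factors}, the number of switches divided by $n$ tends in probability to a positive constant. Hence $M(W_n)$ is not concentrated on a scale $o(\sqrt n)$, and $\tau>0$.
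\end{proof}

\section{Conclusion and future directions}

The two Poisson laws of \cite{BSZ} are now replaced by estimates valid for every value of the parameter. For bridges, the exact formula \eqref{eq:exact} also gives the sharp rate of convergence and explains the phase transition near the maximum. For $\beta$-reduction, the passage to the spine word gives the linear constant and Gaussian fluctuations.

Three questions remain. The relative error in Theorem~\ref{thm:main} is uniform, but we have not quantified it. We have treated loops and bridges separately; keeping $b_0$ as an indeterminate in \eqref{eq:exact} is a natural starting point for their joint law over the whole range. Finally, we obtain $\tau^2$ only as a limit of variances computed from finite matrices, and we have not found a closed form for it.

\end{document}
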